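\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\G}{\mathbb G}
\newcommand{\Y}{\mathbb Y}
\newcommand{\U}{\mathbb U}
\newcommand{\A}{\mathcal A}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cil}{\xrightarrow{\mathcal L}}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator*{\argmax}{argmax}

\title[Switching SDEs with arbitrary L\'evy noise]{Hybrid Switching L\'evy-Driven SDEs:
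Ergodicity for Arbitrary Noise and Inference under Slow Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scalar stochastic differential equations with pure-jump L\'evy noise and
state-dependent switching are considered under $n$ observations with step
$h_n\to0$. Joint asymptotic normality of a three-stage estimator of the drift,
scale and switching parameters is known when $nh_n^2\to0$. It is extended here to
$nh_n^{s+1}\to0$ for $C^s$ coefficients, and so to all polynomial designs for
smooth ones. The contrasts are explicit and do not use the L\'evy measure, the limit
covariance is unchanged, and all moments converge. For the original estimator and
$C^2$ coefficients, the exact threshold is $nh_n^3\to0$. If the L\'evy measure lies
in a regular finite-dimensional family, an iterated estimator needs no condition on
the speed of $h_n$. The underlying exponential ergodicity is proved for dissipative
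drifts and every nonzero L\'evy measure with some finite moment. This includes
singular multiplicative noise of infinite variation, a case that appears to be new
even without switching.
\end{abstract}

\maketitle

\section{Introduction}

A hybrid switching system couples a stochastic differential equation to a
finite-state process: the regime selects the coefficients, and the solution drives
the switching rates; see \cite{YinZhu}. This paper concerns the equation
\[
dX_t=b(X_t,\Lambda_t,\alpha)\,dt+c(X_{t-},\Lambda_{t-},\gamma)\,dL_t ,
\]
in which $L$ is a pure-jump L\'evy process with L\'evy measure $\nu$, and $\Lambda$
jumps from $i$ to $j$ at rate $q_{ij}(X_t,\vartheta)$. The pair $(X,\Lambda)$ is
recorded at times $t_j=jh_n$, $0\le j\le n$, with
\begin{equation}\label{eq:design}
h_n\to0,\qquad T_n:=nh_n\to\infty ,
\end{equation}
and $\zeta=(\alpha,\gamma,\vartheta)$ is to be estimated.

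Cheng \cite{Cheng} introduced a three-stage quasi-likelihood estimator for this model
and proved its joint asymptotic normality, together with a polynomial-type large
deviation inequality (PLDI). That theory has two restrictions. The design must satisfy
$nh_n^2\to0$, and ergodicity is verified only when $\nu$ dominates a multiple of
Lebesgue measure near the origin. We address both.

For ergodicity, the closest work is that of Kulik \cite{Kulik}, who showed that for a
scalar equation with dissipative drift, additive noise and no switching, $\nu\ne0$ and
a moment condition suffice. His treatment of non-additive noise assumes finite
variation. Nourdin and Simon \cite{NS} obtained optimal criteria for absolute
continuity for additive noise and for Marcus equations, which reduce to it. Both
papers extract smoothness from the jump times. Methods that handle multiplicative
It\^o noise of infinite variation, such as those of \cite{FP,LW}, impose
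nondegeneracy conditions on $\nu$.

On the statistical side, $nh_n^2\to0$ is also the standing condition in the Gaussian
quasi-likelihood theory of L\'evy-driven equations without switching \cite{Mas,MU}.
For diffusions, Kessler \cite{Kes} reached all polynomial designs by expanding
conditional moments in powers of the generator. Here those powers involve the
unknown $\nu$. For diffusions with jumps of finite activity, Amorino and Gloter
\cite{AG} reached all polynomial designs by filtering out the jumps, and all designs
by using exact conditional moments, which depend on the jump law. In the present
model the jumps are the whole noise.

Our main result is that the limit theorem and the PLDI of \cite{Cheng} hold under
$nh_n^{s+1}\to0$ for $C^s$ coefficients, with $\nu$ unknown, once each increment in
the contrasts is replaced by a forward difference of order $k\ge s/2$
(Theorems~\ref{thm:an} and~\ref{thm:pldi}). The case $s=k=1$ recovers the results of
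\cite{Cheng} with less smoothness. Such differences were used for diffusions by
Stanton \cite{Sta}; see also \cite{WM}. Fan and Zhang \cite{FZ} found that the
variance of Stanton's estimators grows almost exponentially with $k$. In our setting
the overlapping increments recombine into a single stochastic integral, and the limit
covariance does not depend on $k$. We also compute the leading bias, which shows
that the sampling condition is sharp for these estimators when $s=2k$, and we prove
that the switching block is efficient. When $\nu$ is known up to finitely many
parameters, \eqref{eq:design} alone suffices (Theorem~\ref{thm:all}). Whether
\eqref{eq:design} suffices for a completely unknown $\nu$ is not settled here.

The ergodicity theorem (Theorem~\ref{thm:erg}) replaces the lower bound on $\nu$ by
$\nu\neq0$, which cannot be weakened. For finite variation we move one jump in time,
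as in \cite{Kulik,NS}. For infinite variation this fails, because the endpoint is a
rough function of the jump time. We instead insert a cluster of small jumps, slide it
in time, and repeat this along a sequence of scales at which $\nu$ has large mass.

Section~\ref{sec:model} fixes the setting. Sections~\ref{sec:erg} and~\ref{sec:est}
state the results on ergodicity and estimation, Section~\ref{sec:proofs} proves them,
and Section~\ref{sec:app} contains four auxiliary lemmas.

\section{Model and assumptions}\label{sec:model}

\subsection{Model}
Let $\bS=\{1,\dots,m\}$, and let
$\Theta=\Theta_\alpha\times\Theta_\gamma\times\Theta_\vartheta$ be a product of compact
convex sets containing the true value $\zeta_0$ in its interior. The process
$Z=(X,\Lambda)$ solves
\begin{equation}\label{eq:model}
dX_t=b(Z_t,\alpha)\,dt+c(Z_{t-},\gamma)\,dL_t,\qquad
d\Lambda_t=\sum_{j\ne\Lambda_{t-}}(j-\Lambda_{t-})\,
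N\bigl(dt,I_{\Lambda_{t-}j}(X_{t-},\vartheta)\bigr).
\end{equation}
Here $N$ is a unit-rate Poisson random measure on $\R_+^2$, the $I_{ij}(x,\vartheta)$
are consecutive disjoint intervals of lengths $q_{ij}(x,\vartheta)$, and $Z_0$, $L$,
$N$ are independent. The case $m=1$, with $\vartheta$ absent, is allowed.

\subsection{Notations}
An omitted parameter is the true one. We write $q_i=\sum_{j\ne i}q_{ij}$,
$\br x=(1+x^2)^{1/2}$ and $\kappa_r=\int z^r\nu(dz)$, and $\|\cdot\|_p$ is the
$L^p(\Prob)$ norm. The class $C^s_\uparrow$ consists of the functions on $\R\times\bS$
whose $x$-derivatives of order at most $s$ are continuous and of polynomial growth.
The semigroup of $Z$ is $P_t$. For centered $L$ the generator is
\begin{align*}
\A_\zeta f(x,i)={}&b\,\partial_xf(x,i)
+\int\{f(x+cz,i)-f(x,i)-cz\,\partial_xf(x,i)\}\,\nu(dz)\\
&+\sum_{j\ne i}q_{ij}(x,\vartheta)\{f(x,j)-f(x,i)\},
\end{align*}
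with $b=b(x,i,\alpha)$ and $c=c(x,i,\gamma)$. The overlap $\ov(\mu,\mu')$ of two
measures is the total mass of $\mu\wedge\mu'$. It is jointly concave, and it is upper
semicontinuous under weak convergence of probability measures. Constants $C$ may
change from line to line.

\subsection{Assumptions}
The following conditions are in force in Section~\ref{sec:est}. They are those of
\cite[Section~2]{Cheng}, except that $b$ and $c$ need only one $x$-derivative.

\begin{ass}\label{ass:L}
$L_1$ has mean $0$, variance $1$ and moments of all orders.
\end{ass}

\begin{ass}\label{ass:coef}
The coefficients $b$ and $c$ are Lipschitz in $x$, uniformly on $\Theta$. The
functions $1/c$, $q_{ij}$ and $1/q_{ij}$, $i\ne j$, are positive and bounded. The
derivatives $\partial_x^l\partial_\zeta^r$ of $b$, $c$ and $q_{ij}$ with $l\le1$,
$r\le3$ are continuous and of polynomial growth in $x$, uniformly on $\Theta$.
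\end{ass}

\begin{ass}\label{ass:erg}
There is an invariant law $\pi_0$ with moments of all orders, $Z_0\sim\pi_0$, and for
each $p>0$ there are $C,\varrho>0$ with
\begin{equation}\label{eq:erg}
\sup_{|f|\le\br\cdot^p}|P_tf(x,i)-\pi_0(f)|\le Ce^{-\varrho t}\br x^p,
\qquad t\ge0,\ (x,i)\in\R\times\bS .
\end{equation}
\end{ass}

The limiting contrasts are
\begin{gather*}
\Y_\gamma(\gamma)=-\frac12\pi_0\Bigl(\log\frac{c(\cdot,\gamma)^2}{c^2}
+\frac{c^2}{c(\cdot,\gamma)^2}-1\Bigr),\qquad
\Y_\alpha(\alpha)=-\frac12\pi_0\Bigl(\frac{\{b(\cdot,\alpha)-b\}^2}{c^2}\Bigr),\\
\Y_Q(\vartheta)=\int\sum_{j\ne i}\Bigl\{q_{ij}(x)\log\frac{q_{ij}(x,\vartheta)}{q_{ij}(x)}
-q_{ij}(x,\vartheta)+q_{ij}(x)\Bigr\}\pi_0(dx,di).
\end{gather*}

\begin{ass}\label{ass:id}
For some $\chi>0$,
$\Y_\alpha(\alpha)+\Y_\gamma(\gamma)+\Y_Q(\vartheta)\le-\chi|\zeta-\zeta_0|^2$ on $\Theta$.
\end{ass}

Put $A_\alpha=\partial_\alpha b/c$, $\Psi_\gamma=\partial_\gamma\log c^2$ and
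\[
\Gamma_\alpha=\pi_0(A_\alpha^{\otimes2}),\qquad
\Gamma_\gamma=\tfrac12\pi_0(\Psi_\gamma^{\otimes2}),\qquad
\Gamma_Q=\int\sum_{j\ne i}q_{ij}(x)\{\partial_\vartheta\log q_{ij}(x)\}^{\otimes2}\,\pi_0(dx,di).
\]
These are the Hessians of $-\Y_\alpha$, $-\Y_\gamma$, $-\Y_Q$ at the true value, so
Assumption~\ref{ass:id} makes them positive definite. For an integer $s\ge1$, we say
that $(\mathrm S_s)$ holds if $b$, $c$ and all $q_{ij}$ belong to $C^s_\uparrow$ at
$\zeta=\zeta_0$. Condition $(\mathrm S_1)$ is part of Assumption~\ref{ass:coef}.

\section{Conditions for exponential ergodicity}\label{sec:erg}

In this section the parameter is fixed, Assumptions~\ref{ass:L}--\ref{ass:id} are not
imposed, and $L$ is any L\'evy process without Gaussian part.

\begin{ass}\label{ass:E}\leavevmode
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=3em]
\item For each $i$, $b(\cdot,i)$ is $C^1$, and $c(\cdot,i)$ is $C^2$, positive and bounded.
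\item $xb(x,i)\le-\lambda_0x^2+K_0$ for some $\lambda_0,K_0>0$.
\item The $q_{ij}$ are Borel and locally bounded. Regime $1$ can be reached from every
other regime through transitions $i\to j$ whose rates are bounded away from zero on
compact sets.
\item $\nu\ne0$, and $\int_{|z|>1}|z|^p\nu(dz)<\infty$ for some $p>0$.
\end{enumerate}
\end{ass}

The main step is a local Doeblin--Dobrushin condition.

\begin{prop}\label{prop:dob}
Under Assumption~\ref{ass:E}, for every compact $K\subset\R$ there is $t>0$ such that
\[
\inf_{z,z'\in K\times\bS}\ov\bigl(P_t(z,\cdot),P_t(z',\cdot)\bigr)>0 .
\]
\end{prop}

\begin{thm}[Exponential ergodicity]\label{thm:erg}
Under Assumption~\ref{ass:E}, $Z$ does not explode and has a unique invariant law
$\pi_0$. For every $p$ as in \textup{(E4)}, $\pi_0(\br\cdot^p)<\infty$ and
\eqref{eq:erg} holds.
\end{thm}

\begin{rem}
Conditions \textup{(E1)--(E5)} of \cite[Assumption~3.1]{Cheng} imply our
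\textup{(E1)--(E3)}, and Assumption~\ref{ass:L} implies our \textup{(E4)} for all $p$.
Hence the small-jump condition \textup{(E6)} can be deleted from
\cite[Theorem~3.3]{Cheng}. The condition $\nu\ne0$ cannot be dropped: for $L=0$ and
$b=-x$, the law of $X_t=xe^{-t}$, $x\ne0$, does not converge in total variation.
\end{rem}

\section{Estimation}\label{sec:est}

We assume \eqref{eq:design} and write $h=h_n$, $T=T_n$. The order $k\ge1$ is fixed,
and we consider only $n\ge k$ with $h\le1\le T$. We abbreviate
$Z_j=(X_j,\Lambda_j)=Z_{t_j}$, $b_j(\alpha)=b(Z_j,\alpha)$,
$c_j(\gamma)=c(Z_j,\gamma)$ and $\E_j=\E[\,\cdot\mid\mathcal F_{t_j}]$. Sums over the
time index $j$ run from $0$ to $n-k$.

\subsection{Contrasts and the three-stage estimator}
The forward difference of order $k$ is
\[
D_jf=\sum_{l=1}^ka_l\{f(Z_{j+l})-f(Z_j)\},\qquad a_l=\frac{(-1)^{l+1}}l\binom kl .
\]
Taking $k$-th differences of monomials gives
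\begin{equation}\label{eq:weights}
\sum_la_l\,l=1,\qquad \sum_la_l\,l^r=0\quad(2\le r\le k),\qquad
\sum_la_l\,l^{k+1}=(-1)^{k+1}k!\,.
\end{equation}
Let $D_j^{(r)}$ be $D_jf$ for $f(x,i)=(x-X_j)^r$, and let $\ind_i$ be the indicator of
regime $i$. Define
\begin{align*}
\G_{1,n}(\gamma)&=-\frac1{2T}\sum_j\Bigl\{h\log c_j(\gamma)^2
+\frac{D_j^{(2)}}{c_j(\gamma)^2}\Bigr\},\\
\G_{2,n}(\alpha;\gamma)&=\frac1{2T}\sum_j
\frac{2b_j(\alpha)D_j^{(1)}-hb_j(\alpha)^2}{c_j(\gamma)^2},\\
\G_{3,n}(\vartheta)&=\frac1T\sum_j\sum_{i\ne\Lambda_j}
\bigl\{(D_j\ind_i)\log q_{\Lambda_ji}(X_j,\vartheta)-hq_{\Lambda_ji}(X_j,\vartheta)\bigr\}.
\end{align*}
The estimator $\hat\zeta_n=(\hat\alpha_n,\hat\gamma_n,\hat\vartheta_n)$ of order $k$ is
any measurable choice of
\begin{equation}\label{eq:est}
\hat\gamma_n\in\argmax_{\Theta_\gamma}\G_{1,n},\qquad
\hat\alpha_n\in\argmax_{\Theta_\alpha}\G_{2,n}(\cdot\,;\hat\gamma_n),\qquad
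\hat\vartheta_n\in\argmax_{\Theta_\vartheta}\G_{3,n}.
\end{equation}
For $k=1$ this is the estimator of \cite{Cheng}, whose second contrast differs from
ours by a term free of $\alpha$.

Let $\U_n=(\partial_\alpha\G_{2,n},\partial_\gamma\G_{1,n},\partial_\vartheta\G_{3,n})$
be the stacked score and $\mathfrak F=\{x,x^2,\ind_1,\dots,\ind_m\}$. We have
$D^{(2)}_j=D_jx^2-2X_jD_jx$, $\A_\zeta x=b$ and $\A_\zeta x^2=2xb+c^2$. Therefore
\begin{equation}\label{eq:score}
\U_n(\zeta)=\frac1T\sum_j\sum_{f\in\mathfrak F}g_f(Z_j,\zeta)\{D_jf-h\A_\zeta f(Z_j)\},
\end{equation}
where, with the coefficients evaluated at $\zeta$,
\[
g_x=\Bigl(\frac{\partial_\alpha b}{c^2},-\frac{2x\,\partial_\gamma c}{c^3},0\Bigr),\quad
g_{x^2}=\Bigl(0,\frac{\partial_\gamma c}{c^3},0\Bigr),\quad
g_{\ind_i}(x,i')=\bigl(0,0,\ind_{\{i'\ne i\}}\partial_\vartheta\log q_{i'i}\bigr).
\]

\subsection{Hybrid multi-step structure}
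The next proposition separates the fluctuation of $D_jf$, which is asymptotically the
same for all $k$, from its bias. Put $M^f_t=f(Z_t)-f(Z_0)-\int_0^t\A f(Z_u)\,du$.

\begin{prop}\label{prop:step}
Suppose Assumptions~\ref{ass:L}--\ref{ass:erg} hold. Let $f$ be a monomial in $x$ or
one of the $\ind_i$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item For $g\in C^0_\uparrow$, the sum
$S_n(g,f)=T^{-1/2}\sum_jg(Z_j)\{D_jf-\E_jD_jf\}$ is bounded in every $L^p$, with a bound
depending on $g$ only through its growth constants. Moreover,
\[
S_n(g,f)=T^{-1/2}\int_0^Tg(Z_{t-})\,dM^f_t+o_p(1).
\]
\item If $(\mathrm S_s)$ holds with $s\le2k$, then
$|\E_jD_jf-h\A f(Z_j)|\le Ch^{1+s/2}\br{X_j}^C$. If $s=2k$, then in $L^2$, uniformly in $j$,
\[
\E_jD_jf-h\A f(Z_j)=\frac{(-h)^{k+1}}{k+1}\A^{k+1}f(Z_j)+o(h^{k+1}).
\]
\end{enumerate}
\end{prop}

\subsection{Joint asymptotic normality}
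Let $\tilde N^{ii'}$ be the compensated count of the transitions $i\to i'$, and set
\[
\Delta_n=\frac1{\sqrt T}\Bigl(\int_0^TA_\alpha(Z_{t-})\,dL_t,\
\frac12\int_0^T\Psi_\gamma(Z_{t-})\,d([L]_t-t),\
\sum_{i\ne i'}\int_0^T\partial_\vartheta\log q_{ii'}(X_{t-})\,d\tilde N^{ii'}_t\Bigr).
\]
The limit matrices are those of \cite[Theorem~4.5]{Cheng}:
\[
\Gamma=\begin{pmatrix}\Gamma_\alpha&0&0\\0&\Gamma_\gamma&0\\0&0&\Gamma_Q\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}\Gamma_\alpha&\Sigma_{\alpha\gamma}&0\\
\Sigma_{\alpha\gamma}^\top&\frac{\kappa_4}2\Gamma_\gamma&0\\0&0&\Gamma_Q\end{pmatrix},\qquad
\Sigma_{\alpha\gamma}=\frac{\kappa_3}2\pi_0(A_\alpha\Psi_\gamma^\top).
\]

\begin{thm}[Joint asymptotic normality]\label{thm:an}
Suppose Assumptions~\ref{ass:L}--\ref{ass:id} and $(\mathrm S_s)$ hold, and let $k\ge s/2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item For every $p\ge1$, $\|\hat\zeta_n-\zeta_0\|_p\le C_p(T_n^{-1/2}+h_n^{s/2})$.
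\item If $nh_n^{s+1}\to0$, then
\begin{equation}\label{eq:an}
\sqrt{T_n}(\hat\zeta_n-\zeta_0)=\Gamma^{-1}\Delta_n+o_p(1)\cil
N(0,\Gamma^{-1}\Sigma\Gamma^{-1}).
\end{equation}
\item If $s=2k$, then for every design \eqref{eq:design},
\[
\hat\zeta_n-\zeta_0=\Gamma^{-1}\bigl(T_n^{-1/2}\Delta_n+h_n^kB_k\bigr)
+o_p(T_n^{-1/2}+h_n^k),\qquad
B_k=\frac{(-1)^{k+1}}{k+1}\sum_{f\in\mathfrak F}\pi_0(g_f\A^{k+1}f).
\]
If $B_k\ne0$, then \eqref{eq:an} holds if and only if $nh_n^{2k+1}\to0$.
\end{enumerate}
\end{thm}

Thus, for smooth coefficients, every design with $h_n=O(n^{-\delta})$, $\delta>0$, is
covered by a suitable $k$. The bias does not vanish in general. For $b=-\alpha x$ and
$c=\gamma$ we have $\A^{k+1}x=(-\alpha_0)^{k+1}x$, so the $\alpha$-component of
$\Gamma^{-1}B_k$ is $-\alpha_0^{k+1}/(k+1)$. In particular, under $(\mathrm S_2)$ the
exact general condition for the estimator of \cite{Cheng} is $nh_n^3\to0$.

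\begin{cor}[Efficiency of the switching block]\label{cor:eff}
In the setting of Theorem~\ref{thm:an}\textup{(ii)}, $\hat\vartheta_n$ is regular and
asymptotically efficient in the sense of the convolution theorem. This remains true
in the experiment where $(Z_t)_{t\le T_n}$ is observed continuously and $\alpha$,
$\gamma$, $\nu$ and the initial law are fixed and known.
\end{cor}

No efficiency is claimed for $(\hat\alpha_n,\hat\gamma_n)$.

\subsection{Polynomial-type large deviation inequality and moments}
Let $(\G_n,\theta_0)$ be any of $(\G_{1,n},\gamma_0)$,
$(\G_{2,n}(\cdot\,;\hat\gamma_n),\alpha_0)$ and $(\G_{3,n},\vartheta_0)$. Following
\cite{Yos}, define $\mathbb Z_n(u)=\exp[T\{\G_n(\theta_0+T^{-1/2}u)-\G_n(\theta_0)\}]$
whenever $\theta_0+T^{-1/2}u$ is in the parameter set.

\begin{thm}[PLDI]\label{thm:pldi}
In the setting of Theorem~\ref{thm:an}\textup{(ii)}, for every $p>0$,
\[
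\sup_n\Prob\Bigl(\sup_{|u|\ge r}\mathbb Z_n(u)\ge e^{-\chi r^2/2}\Bigr)\le C_pr^{-p},
\qquad r>0 .
\]
Moreover, $\E f(\sqrt{T_n}(\hat\zeta_n-\zeta_0))$ converges to the integral of $f$
under $N(0,\Gamma^{-1}\Sigma\Gamma^{-1})$ for each continuous $f$ of polynomial growth.
\end{thm}

\subsection{Arbitrary sampling designs}
We now allow $h_n$ to decrease arbitrarily slowly, at the price of a parametric model
for the noise.

\begin{ass}\label{ass:fam}
The measure $\nu$ belongs to a known family $\{\nu_\kappa\}$, indexed by the moments
$\kappa=(\kappa_3,\dots,\kappa_R)$ in a compact set $\mathcal K$.
Assumption~\ref{ass:L} holds with moment bounds uniform in $\kappa$. For all
$\kappa,\kappa'\in\mathcal K$, the corresponding processes can be realized as a bivariate
L\'evy process $(L,L')$ with $\|L_1-L'_1\|_2\le C|\kappa-\kappa'|$.
\end{ass}

Any single known $\nu$ satisfying Assumption~\ref{ass:L} is such a family. Write
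$\xi=(\zeta,\kappa)$, let $\xi_0$ be the true value, and let $P^\xi_t$ and $\A_\xi$ be the
semigroup and generator under $\xi$. Take $k=1$ and put
\[
e^\xi_hf=P^\xi_hf-f-h\A_\xi f .
\]
Given $\xi$, replace $D_jf$ everywhere by $D_jf-e_h^\xi f(Z_j)$. This is the exact
centering used in martingale estimating functions \cite{BS}. With these increments,
compute $\hat\zeta$ from \eqref{eq:est}, and let $\hat\kappa$ be a point of
$\mathcal K$ nearest to $\mathbb K_n(\hat\gamma)$, where
\[
\mathbb K_n(\gamma)=\Bigl(\frac1T\sum_jc_j(\gamma)^{-r}D_j^{(r)}\Bigr)_{3\le r\le R}.
\]
This defines a map $\Phi_n(\xi)=(\hat\zeta,\hat\kappa)$. Let $\check\zeta_n$ be the
$\zeta$-component of the result of $\lceil\log_2n\rceil+1$ iterations of $\Phi_n$, started
anywhere in $\Theta\times\mathcal K$.

\begin{thm}[No condition on the sampling step]\label{thm:all}
Suppose Assumptions~\ref{ass:L}--\ref{ass:id} and~\ref{ass:fam} hold. For every design
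\eqref{eq:design}, $\check\zeta_n$ satisfies \eqref{eq:an} and the moment convergence of
Theorem~\ref{thm:pldi}.
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs in Section~\ref{sec:erg}}

\subsubsection{A strong Feller estimate for noise of infinite variation}
We first study the equation to which the problem will be reduced:
\begin{equation}\label{eq:U}
U_t=u+\int_0^t\beta(U_s)\,ds+L_t+\sum_{s\le t}\rho(U_{s-},\Delta L_s).
\end{equation}
Denote its semigroup by $\bar P_t$, and put $v(r)=\int_{|z|\le r}z^2\nu(dz)$.

\begin{prop}\label{prop:sf}
Let $L$ be centered, with $\nu$ carried by $[-r_0,r_0]$ and $\int|z|\,\nu(dz)=\infty$.
Let $\beta$ and $\rho(\cdot,z)$ be $C^1$, with $\rho(u,z)=0$ for $u$ outside a fixed
compact set. Suppose that, for some $0<\lambda\le K$ and all $|z|\le r_0$,
\[
-K\le\beta'\le-\lambda,\qquad|\rho|+|\partial_u\rho|\le Kz^2,\qquad
Kr_0\le\tfrac12,\qquad Kv(r_0)\le10^{-4}\lambda .
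\]
Then, for every $t_0>0$, $\ov(\bar P_{t_0}(u,\cdot),\bar P_{t_0}(u',\cdot))\to1$ as
$|u-u'|\to0$, uniformly in $u$.
\end{prop}

\begin{proof}
A jump of size $z$ acts by $J_z(u)=u+z+\rho(u,z)$. Both $J_z'(u)$ and $(J_z(u)-u)/z$
lie in $[\frac12,\frac32]$. For $u>u'$,
\begin{equation}\label{eq:drift}
\beta(u)-\beta(u')+\int\{\rho(u,z)-\rho(u',z)\}\,\nu(dz)\le\{Kv(r_0)-\lambda\}(u-u')\le0 .
\end{equation}
Fix a Lipschitz function $f$ with values in $[0,1]$, and set
\[
\Omega(s,r)=\sup\{|\bar P_wf(u)-\bar P_wf(u')|:\ w\ge s,\ |u-u'|\le2r\}.
\]
This is nonincreasing in $s$ and nondecreasing in $r$. Two solutions driven by the
same noise stay ordered, and by \eqref{eq:drift} their distance is a supermartingale.
Hence
\begin{equation}\label{eq:apriori}
\Omega(0,r)\le2r\operatorname{Lip}(f).
\end{equation}
No constant below depends on $f$.

\medskip\noindent\textbf{Step 1: coupling down to distance $2r$.}
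We claim that if $v(r)\theta\ge r^2$ and $w\ge s+\theta$, then for all $u,u'$,
\begin{equation}\label{eq:A}
|\bar P_wf(u)-\bar P_wf(u')|\le\Omega(s,r)+41\,\frac{|u-u'|}{\sqrt{v(r)\theta}} .
\end{equation}
We may assume $u-u'>2r$. Let $U$ and $U'$ start from $u$ and $u'$, share their jumps
with $|z|>r$, and have independent jumps with $|z|\le r$. Put $D=U-U'$ and
$\sigma=\inf\{t:D_t\le2r\}$. A common jump at most halves $D$, and any other jump
changes it by at most $3r/2$. So $D>0$ on $[0,\sigma]$.

Let $\ell=\sqrt{v(r)\theta}\ge r$ and $\varphi(d)=e^{-d/\ell}$, and apply It\^o's formula
to $\varphi(D)$ with all jumps compensated. The first-order drift is nonnegative by
\eqref{eq:drift}, and the second-order jump terms are nonnegative by convexity. The
jumps of $U$ with $|z|\le r$ alone contribute at least
\[
\frac{e^{-3/2}\varphi(D)}{2\ell^2}\int_{|z|\le r}\frac{z^2}4\,\nu(dz)
\ge\frac{\varphi(D)}{40\,\theta}.
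\]
Thus $e^{-t/(40\theta)}\varphi(D_t)$, stopped at $\sigma$, is a bounded submartingale.
Evaluating it at time $\theta$ gives
$e^{-(u-u')/\ell}\le1-(1-e^{-1/40})\Prob(\sigma>\theta)$, and so
$\Prob(\sigma>\theta)\le41(u-u')/\ell$. The strong Markov property at
$\sigma\wedge\theta$ yields \eqref{eq:A}.

\medskip\noindent\textbf{Step 2: rich scales.}
Call $r=2^{-j}$ \emph{rich} if one of the sets $(r/2,r]$, $[-r,-r/2)$ has $\nu$-mass at
least $r^{-1/2}$. If $r$ is not rich, then
$\int_{r/2<|z|\le r}|z|\,\nu(dz)\le2r^{1/2}$, and these bounds are summable. So there
are infinitely many rich scales $r_1>r_2>\cdots$.

Let $r>r'$ be consecutive rich scales, with $r$ sufficiently small in what follows.
Let $B$ be a set witnessing that $r$ is rich, and let $N=\nu(B)\ge r^{-1/2}$. We take
$B=(r/2,r]$; the other case only reverses the sign in \eqref{eq:slope} below. By
dominated convergence,
\begin{equation}\label{eq:eta}
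\eta:=r\int_{|z|>r'}|z|\,\nu(dz)\le Cr+r\int_{|z|>r/2}|z|\,\nu(dz)\to0\qquad(r\to0).
\end{equation}
Put
\[
t=r^{1/16},\qquad\theta=r^{1/32},\qquad M=\lceil r^{-1/8}\rceil .
\]
Then $Mt\to\infty$, $Mr^2\to0$ and $M/\sqrt{Nt}\le2r^{3/32}$. Since
$v(r)\ge Nr^2/4\ge r^{3/2}/4$, and likewise $v(r')\ge r'^{3/2}/4$, \eqref{eq:A} applies
with this $\theta$ at both scales.

\medskip\noindent\textbf{Step 3: inserting a cluster.}
Take $\tau,s_1,\dots,s_M$ uniform on $[0,t]$ and $z_1,\dots,z_M$ with law $\nu|_B/N$,
all independent of each other and of $L$. Let $F(u,\tau)$ be the solution of
\eqref{eq:U} at time $2t$ after jumps of sizes $z_j$ are added to $L$ at the times
$\tau+s_j$. Given $\tau$, this only raises the Poisson number of points in
$[\tau,\tau+t]\times B$ by $M$. A Poisson law of mean $Nt$ is unimodal with largest
atom at most $(Nt)^{-1/2}$. Hence, for $0\le g\le1$,
\begin{equation}\label{eq:insert}
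|\bar P_{2t}g(u)-\E g(F(u,\tau))|\le M/\sqrt{Nt}.
\end{equation}

Define $\tilde F(u,\tau)$ in the same way, but with the compensated jumps $|z|\le r'$
removed from $L$. The corresponding path has finitely many jumps. Between them it
follows $\dot u=\beta(u)-\mu$, where $\mu=\int_{|z|>r'}z\,\nu(dz)$. Let
\[
S=\sum_{s\le2t,\ |\Delta L_s|>r'}\bigl(r|\Delta L_s|+|\Delta L_s|^2\bigr),
\]
the added jumps being excluded. Then $\E S\le2t\{\eta+v(r_0)\}$, and $\E e^{KS}\le C$ by
the exponential formula. If $L^\circ$ is the removed part of $L$, Gronwall's lemma
gives, pathwise and for all $u$ and $\tau$,
\[
|F(u,\tau)-\tilde F(u,\tau)|\le\Xi:=
\Bigl(\sup_{s\le2t}|L^\circ_s|+K[L^\circ]_{2t}\Bigr)e^{K(2t+S+Mr^2)} .
\]
Each added jump displaces the path by at most $3r/2$, and the truncated flow without
added jumps is $e^{KS}$-Lipschitz. Using also Doob's inequality and the independence
of $L^\circ$ and $S$, we obtain, for $|u-u'|\le2r$ and all $\tau,\tau'$,
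\begin{equation}\label{eq:errors}
\E\,\Xi\le C\sqrt{t\,v(r')},\qquad|\tilde F(u,\tau)-\tilde F(u',\tau')|\le CMre^{KS}.
\end{equation}

\medskip\noindent\textbf{Step 4: sliding the cluster.}
Let $\mathcal G$ be generated by the $(s_j,z_j)$ and the jumps of $L$ with $|z|>r'$. The
event $G=\{S\le4t(\eta+v(r_0))\}$ belongs to $\mathcal G$ and has probability at least
$1/2$. On $G$ the quantity $t+S+Mr^2$ is small. So the derivative of the truncated
flow over any part of $[0,2t]$, added jumps included, lies in $[\frac12,2]$.

The map $\tau\mapsto\tilde F(u,\tau)$ is $C^1$ except when an added jump passes an
original one. Its derivative is $\sum_jW_jH(u_j,z_j)$. Here $u_j$ is the position just
before the $j$-th added jump, $W_j$ is the derivative of the subsequent flow, and
\[
H(u,z)=J_z'(u)\{\beta(u)-\mu\}-\{\beta(J_zu)-\mu\}
=\beta(u)-\beta(J_zu)+\partial_u\rho(u,z)\{\beta(u)-\mu\}.
\]
For $z\in B$ we have $\lambda r/4\le\beta(u)-\beta(J_zu)\le3Kr/2$. The last term is
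$O(r^2+r\eta)=o(r)$ by \eqref{eq:eta}. Therefore, on $G$,
\begin{equation}\label{eq:slope}
a:=\lambda Mr/16\le\partial_\tau\tilde F(u,\tau)\le4KMr .
\end{equation}
When an added jump $z$ passes an original jump $z'$, the two maps change order, and
\[
|J_zJ_{z'}u-J_{z'}J_zu|\le|\rho(J_{z'}u,z)-\rho(u,z)|+|\rho(J_zu,z')-\rho(u,z')|
\le\tfrac32Kr\bigl(r|z'|+z'^2\bigr).
\]
Each pair is exchanged at most once. On $G$, the absolute sizes of the discontinuities
of $\tilde F(u,\cdot)$ therefore sum to at most
\[
3KMrS\le12KMrt\{\eta+v(r_0)\}\le at/8 .
\]
Finally, if $|u-u'|\le2r$, then $|\tilde F(u,0+)-\tilde F(u',0+)|\le4r\le at/8$, because
$Mt\to\infty$.

By Lemma~\ref{lem:ov}, on $G$ the conditional laws of $\tilde F(u,\tau)$ and
$\tilde F(u',\tau)$ given $\mathcal G$ have overlap at least $\lambda/(128K)$. By
conditional maximal coupling there are $\tau$ and $\tau'$, each uniform on $[0,t]$ given
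$\mathcal G$ and $L^\circ$, such that
\[
\Prob(\mathcal E)\ge p_0:=\frac\lambda{256K},\qquad
\mathcal E:=\{\tilde F(u,\tau)=\tilde F(u',\tau')\}.
\]

\medskip\noindent\textbf{Step 5: iteration.}
Let $|u-u'|\le2r$, $w\ge s+3\theta$ and $g=\bar P_{w-2t}f$. We bound
$|g(F(u,\tau))-g(F(u',\tau'))|$ by \eqref{eq:A}, at scale $r'$ on $\mathcal E$ and at
scale $r$ on its complement. On $\mathcal E$ the two arguments differ by at most
$2\Xi$. By \eqref{eq:insert}, \eqref{eq:errors} and $v(r')\le v(r)$, the expected errors
total at most
\[
C\Bigl(\frac M{\sqrt{Nt}}+\sqrt{\frac t\theta}+\frac{Mr}{\sqrt{v(r)\theta}}\Bigr)
\le Cr^{1/64}.
\]
Since $\Omega(s,r')\le\Omega(s,r)$, it follows that
\[
\Omega(s+3\theta,r)\le p_0\,\Omega(s,r')+(1-p_0)\,\Omega(s,r)+Cr^{1/64}.
\]
Iterating $\lceil r^{-1/64}\rceil$ times gives
$\Omega(s+6r^{1/64},r)\le\Omega(s,r')+Cr^{1/64}$. Now chain this inequality over the
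rich scales. If $i$ is so large that $6\sum_{j\ge i}r_j^{1/64}\le t_0$, then for all $l>i$,
\[
\Omega(t_0,r_i)\le\Omega(0,r_l)+C\sum_{j\ge i}r_j^{1/64}.
\]
Let $l\to\infty$ and use \eqref{eq:apriori}. The resulting bound does not depend on
$f$ and tends to $0$ as $i\to\infty$. Lipschitz functions with values in $[0,1]$
determine the total variation distance, so the proof is complete.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:dob}}
Let $V(x,i)=\br x^p$. By (E2), $b\,\partial_xV\le-p\lambda_0V+o(V)$ as $|x|\to\infty$.
As $c$ is bounded, the drift of $L$ and its compensated jumps with $|z|\le1$ contribute
$o(V)$ to the generator. The same is true of the other jumps, by dominated
convergence: the ratio $|V(x+cz)-V(x)|/V(x)$ tends to $0$ and is at most $C(1+|z|^p)$.
Switching contributes nothing. Hence, for some $a_*,b_*>0$,
\begin{equation}\label{eq:lyap}
\A V\le-a_*V+b_* .
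\end{equation}
By stopping, $\Prob(\sup_{s\le t}V(Z_s)\ge R)\le(V(x)+b_*t)/R$ when $X_0=x$. This bound
also holds for the equation for $X$ along any prescribed regime path. Since the rates
are locally bounded, there is no explosion.

In Steps 1 and 2 we freeze the regime at $1$ and drop it from the notation. We prove
the proposition for the kernel $\Pi_t$ of
\[
dY_t=b(Y_t)\,dt+c(Y_{t-})\,dL_t .
\]
Choose $R$ with $\nu([-R,R])>0$, condition on the absence of larger jumps, and absorb a
multiple of $c$ into $b$. This preserves (E1) and (E2), so we may assume that $L$ is
centered with bounded jumps. It suffices to find a point $x_*$ with two properties.
\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
\item For some $t>0$ and some neighborhood $O$ of $x_*$,
$\inf_{x,x'\in O}\ov(\Pi_t(x,\cdot),\Pi_t(x',\cdot))>0$.
\item For each compact $K$ and each open $O\ni x_*$, there is $t>0$ with $\Pi_t(x,O)>0$
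for all $x\in K$.
\end{enumerate}
Indeed, $Y_t$ is continuous in probability in its starting point. So $\Pi_t(\cdot,O)$ is
lower semicontinuous, and in (b) it is bounded away from zero on $K$. The Markov
property and concavity of the overlap then combine (a) and (b).

\medskip\noindent\textbf{Step 1: infinite variation.}
By (E2), $b/c$ is positive near $-\infty$ and negative near $+\infty$. Choose $x_*$ with
$(b/c)'(x_*)<0$, and let $\psi(x)=\int_{x_*}^xdy/c(y)$. By It\^o's formula, $U=\psi(Y)$
solves \eqref{eq:U} with
\[
\beta(u)=\frac{b(x)}{c(x)},\qquad
\rho(u,z)=z^2c(x)^2\int_0^1(1-y)\,\psi''\bigl(x+yc(x)z\bigr)\,dy,\qquad x=\psi^{-1}(u).
\]
Here $\beta'(0)<0$ and $\psi\in C^3$. Outside a neighborhood $I$ of $0$, modify $\beta$
and cut off $\rho$ so that, for some $\lambda$ and $K$, we have $-K\le\beta'\le-\lambda$
and $|\rho|+|\partial_u\rho|\le Kz^2$ for $|z|\le1$. Then choose $r_0\le1$ as required in
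Proposition~\ref{prop:sf}, delete the jumps with $|z|>r_0$, and add the constant
$-\int_{|z|>r_0}z\,\nu(dz)$ to $\beta$.

The modified process agrees with $\psi(Y)$ until it leaves $I$ or a deleted jump occurs.
For small $t_0$ and starting points near $0$, this happens by time $t_0$ with
probability at most $1/8$. Proposition~\ref{prop:sf} now gives (a).

For (b), fix $x$. The solution of $\dot y=b(y)+ac(y)$, $y_0=x$, is continuous in $a$, and
$y_1\to\pm\infty$ as $a\to\pm\infty$. Choose $a$ with $y_1=x_*$. Given $r>0$, let
\[
\phi(z)=\ind_{\{|z|\le r'\}}+(1+\delta\operatorname{sgn}z)\ind_{\{r'<|z|\le r\}} .
\]
Because $\int|z|\,\nu(dz)=\infty$, we can choose $0<r'<r$ and $|\delta|\le1$ so that
$\int z\{\phi(z)-1\}\,\nu(dz)=a$. On the time interval $[0,1]$, the Poisson law with jump
intensity $\phi\nu$ is absolutely continuous with respect to that with intensity $\nu$.
Under the former, $L_s-as$ is a martingale with variance at most $2v(r)s$. By
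localization and Gronwall's lemma, $Y_1\to x_*$ in probability under these laws as
$r\to0$. Hence $\Pi_1(x,O)>0$.

\medskip\noindent\textbf{Step 2: finite variation.}
After a reflection we may assume $\nu((0,\infty))>0$. Now $Y$ has drift
$\tilde b=b-c\int z\,\nu(dz)$ and uncompensated jumps $J_z(x)=x+c(x)z$. Let $x_*$ be the
largest zero of $\tilde b$, so that $\tilde b<0$ on $(x_*,\infty)$. Choose a compact set
$B\subset(0,\infty)$ with $\nu(B)>0$, and put
\[
H(x,z)=J_z'(x)\tilde b(x)-\tilde b(J_zx).
\]
Then $H(x_*,z)>0$ on $B$. So $2a\le H\le A/2$ on $O_1\times B$, for some $a,A>0$ and some
neighborhood $O_1$ of $x_*$.

Consider the event that, during $[0,t]$, exactly one jump has its size $z$ in $B$ and the
other jumps have absolute sum at most $\eps t$. It has positive probability. Given this
event, $z$ and the other jumps, the time $\tau$ of the marked jump is uniform on
$[0,t]$. Write $F_x(\tau)$ for the resulting value of $Y_t$. For $t,\eps$ small and $x$
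near $x_*$, the path stays in $O_1$ before $\tau$ and in a fixed compact set afterwards.
Also, the derivative $W$ of the flow after $\tau$ lies in $[\frac12,2]$.

Suppose first that there are finitely many other jumps. Between their times,
$F_x'(\tau)=WH(Y_{\tau-},z)\in[a,A]$. When $\tau$ passes a jump of size $z'$, $F_x$
jumps by at most $C|z'|$. Also $|F_x(0+)-F_{x'}(0+)|\le C|x-x'|$. For $\eps$ and $O$ small
enough, Lemma~\ref{lem:ov} shows that $F_x(\tau)$ and $F_{x'}(\tau)$ have overlap at
least $a/(2A)$ for $x,x'\in O$. If there are infinitely many other jumps, delete those
smaller than $1/n$ and let $n\to\infty$. The endpoints converge, and upper
semicontinuity preserves the bound. This proves (a).

For (b), let $z_*>0$ be in the support of $\nu$, and let $\phi_t$ be the flow of
$\tilde b$. With positive probability, $L$ makes $n$ jumps of sizes within $\eps$ of $z_*$
during $[0,\eps]$, while its other jumps up to time $t$ have absolute sum at most
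$\eps$. Letting $\eps\to0$ shows that $\phi_t(J_{z_*}^nx)$ is in the support of
$\Pi_t(x,\cdot)$. Since $c$ is continuous and positive,
$J_{z_*}^n(K)\subset(x_*,\infty)$ for large $n$. Then $\phi_t(J_{z_*}^n(K))\subset O$ for
large $t$.

\medskip\noindent\textbf{Step 3: switching.}
Let $i=i_0,i_1,\dots,i_l=1$ be a chain as in (E3), with $l=0$ if $i=1$. Consider the
event that exactly these switches occur in $[0,1]$. By \eqref{eq:model}, the law of $X$
on this event is the integral, over $0<s_1<\dots<s_l<1$, of the law of the solution
along the prescribed regime path $i(\cdot)$, weighted by
\[
\prod_{j=1}^lq_{i_{j-1}i_j}(X_{s_j-})\,\exp\Bigl(-\int_0^1q_{i(s)}(X_s)\,ds\Bigr).
\]
By \eqref{eq:lyap}, there is a compact $K'$ such that each of these solutions, started in
$K$, stays in $K'$ with probability at least $1/2$. On that event the weight is bounded
away from zero. Thus $\inf_{z\in K\times\bS}P_1(z,K'\times\{1\})>0$.

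By Steps 1 and 2, there are $t,\eps>0$ such that the laws $\Pi_t(x,\cdot)$, $x\in K'$, have
pairwise overlap at least $\eps$. Choose a compact $K''$ that $Y$, started in $K'$, leaves
by time $t$ with probability at most $\eps/4$. The same representation, with no
switch, shows that the laws $P_t((x,1),\cdot)$, $x\in K'$, have pairwise overlap at least
$\frac\eps2\exp(-t\sup_{K''}q_1)$. The proposition follows at time $1+t$. \qed

\subsubsection{Proof of Theorem~\ref{thm:erg}}
We use the proof of Harris' theorem given in \cite{HM}. Apply
Proposition~\ref{prop:dob} to $\{V\le4b_*/a_*\}$, obtaining a time $t$ and an overlap
$\eps>0$. By \eqref{eq:lyap}, $P_tV\le\varsigma V+B$, where $\varsigma=e^{-a_*t}$ and
$B=(1-\varsigma)b_*/a_*$. Put $\delta=\eps/(2B)$ and $S=V(z)+V(z')$. For
$|f|\le1+\delta V$,
\[
|P_tf(z)-P_tf(z')|\le
\begin{cases}
2(1-\eps)+\delta(\varsigma S+2B)=2-\eps+\delta\varsigma S,&S\le4b_*/a_*,\\
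2+\delta(\varsigma S+2B)\le2+\delta(1+\varsigma)S/2,&S>4b_*/a_* .
\end{cases}
\]
Both bounds are at most $\varsigma'(2+\delta S)$ for a fixed $\varsigma'<1$. So $P_t$ is a
strict contraction for the complete metric $\int(1+\delta V)\,d|\mu-\mu'|$ on probability
measures with $\mu(V)<\infty$. Its fixed point $\pi_0$ attracts every point mass
geometrically, and is therefore the unique invariant law of the semigroup. Since
$P_sV\le CV$ for $s\le t$, \eqref{eq:erg} follows. \qed

\subsection{Proofs in Section~\ref{sec:est}}

\subsubsection{Proof of Proposition~\ref{prop:step}}
Put $\varphi=\A f$. By the first identity in \eqref{eq:weights},
\begin{equation}\label{eq:dec}
D_jf=h\varphi(Z_j)+\sum_la_l\bigl(M^f_{t_{j+l}}-M^f_{t_j}\bigr)+R_j,\qquad
R_j=\sum_la_l\int_{t_j}^{t_{j+l}}\{\varphi(Z_t)-\varphi(Z_j)\}\,dt .
\end{equation}

(i) It follows that
\[
\sqrt T\,S_n(g,f)=\int_0^TH^n_t\,dM^f_t+\sum_jg(Z_j)(R_j-\E_jR_j),\qquad
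H^n_t=\sum_j\sum_la_lg(Z_j)\ind_{(t_j,t_{j+l}]}(t).
\]
We have $\|R_j\|_p\le Ch$ for all $p$. Along each residue class of $j$ modulo $k$, the
last sum is a martingale. By Burkholder's inequality, its $L^p$ norm is at most
$C\sqrt n\,h=C\sqrt{Th}$, which is $o(\sqrt T)$.

The martingale $M^f$ is an integral against the compensated jump measure of $L$ and
the compensated version of $N$. For predictable $H$ and $p\ge2$, Kunita's inequality
\cite[Theorem~4.4.23]{App} and H\"older's inequality give
\begin{equation}\label{eq:kunita}
\E\Bigl|\frac1{\sqrt T}\int_0^TH_t\,dM^f_t\Bigr|^p
\le\frac CT\int_0^T\E\bigl[|H_t|^p\br{X_t}^C\bigr]\,dt .
\end{equation}
At each time, $H^n_t$ has at most $k^2$ nonzero terms. This proves the moment bound.

If $kh<t\le T-kh$, exactly $l$ indices $j$ satisfy $t_j<t\le t_{j+l}$. Since
$\sum_la_ll=1$, stationarity gives, for these $t$,
\[
\|H_t^n-g(Z_{t-})\|_4\le C\sup_{u\le kh}\|g(Z_u)-g(Z_0)\|_4 .
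\]
The right side tends to $0$ by right continuity and uniform integrability. The
remaining times have total length at most $2kh$. Now apply \eqref{eq:kunita} with $p=2$
to $H^n_t-g(Z_{t-})$.

(ii) Under $(\mathrm S_s)$ we have $\varphi\in C^s_\uparrow$, and by \eqref{eq:dec},
\[
\E_jD_jf-h\varphi(Z_j)=\sum_la_l\int_0^{lh}(P_u\varphi-\varphi)(Z_j)\,du .
\]
Insert the expansion of Lemma~\ref{lem:taylor}. The term of order $u^r$ acquires the
factor $\sum_la_ll^{r+1}$, which vanishes for $1\le r<k$ by \eqref{eq:weights}. The
remainder gives the stated bound. If $s=2k$, the term of order $u^k$ contributes
$h^{k+1}(-1)^{k+1}k!\,\A^k\varphi(Z_j)/(k+1)!$, as claimed. \qed

\subsubsection{Proof of Theorems~\ref{thm:an} and~\ref{thm:pldi}}\leavevmode

\medskip\noindent\textbf{Step 1: the score.}
Put
\[
\U(\zeta)=\sum_{f\in\mathfrak F}\pi_0\bigl(g_f(\cdot,\zeta)(\A-\A_\zeta)f\bigr),\qquad
\eps_n=\|\U_n-\U\|_{C^1(\Theta)} .
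\]
The three blocks of $\U(\zeta)$ are
$\pi_0(\partial_\alpha b(\cdot,\alpha)\{b-b(\cdot,\alpha)\}/c(\cdot,\gamma)^2)$,
$\partial_\gamma\Y_\gamma(\gamma)$ and $\partial_\vartheta\Y_Q(\vartheta)$. The first
equals $\partial_\alpha\Y_\alpha(\alpha)+O(|\gamma-\gamma_0|)$. Moreover $\U(\zeta_0)=0$
and $\partial_\zeta\U(\zeta_0)=-\Gamma$. By \eqref{eq:score}, with $g_f=g_f(\cdot,\zeta)$,
\begin{equation}\label{eq:three}
\U_n(\zeta)=\sum_{f\in\mathfrak F}\Bigl[\frac{S_n(g_f,f)}{\sqrt T}
+\frac1T\sum_jg_f(Z_j)\{\E_jD_jf-h\A f(Z_j)\}
+\frac1n\sum_j\bigl(g_f(\A-\A_\zeta)f\bigr)(Z_j)\Bigr].
\end{equation}
Apply Proposition~\ref{prop:step} to the first two terms and Lemma~\ref{lem:lln} to the
third. Do the same for the $\zeta$-derivatives of orders $1$ and $2$. The bounds are
uniform in $\zeta$. For $p>\dim\Theta$, the Sobolev embedding of $W^{2,p}$ into $C^1$ on
the convex set $\Theta$ then gives
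\begin{equation}\label{eq:eps}
\|\eps_n\|_p\le C_p\bigl(T^{-1/2}+h^{s/2}\bigr).
\end{equation}

\medskip\noindent\textbf{Step 2: rates and the PLDI.}
Integrate the score along the segment from $\theta_0$ to $\theta$ and use
Assumption~\ref{ass:id}. For $\G_n=\G_{1,n}$ and $\G_n=\G_{3,n}$ this gives
\begin{equation}\label{eq:quad}
\G_n(\theta)-\G_n(\theta_0)\le-\chi|\theta-\theta_0|^2+C\eps_n|\theta-\theta_0| .
\end{equation}
The left side is nonnegative at a maximizer, so $|\hat\gamma_n-\gamma_0|\le C\eps_n$.
Hence \eqref{eq:quad} also holds for $\G_{2,n}(\cdot\,;\hat\gamma_n)$, and
\begin{equation}\label{eq:det}
|\hat\zeta_n-\zeta_0|\le C\eps_n
\end{equation}
with a deterministic constant. This proves Theorem~\ref{thm:an}(i).

If $Th^s=nh^{s+1}\to0$, then $\sqrt T\eps_n$ is bounded in every $L^p$. By
\eqref{eq:quad}, the event in Theorem~\ref{thm:pldi} implies
$C\sqrt T\eps_n\ge\chi r/2$. The PLDI follows from Markov's inequality.

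\medskip\noindent\textbf{Step 3: the limit.}
With probability tending to one, $\hat\zeta_n$ is interior and $\U_n(\hat\zeta_n)=0$.
Since $\eps_n\to0$ in probability, Taylor's formula gives
\begin{equation}\label{eq:lin}
\{\Gamma+o_p(1)\}(\hat\zeta_n-\zeta_0)=\U_n(\zeta_0).
\end{equation}
We have $dM^x_t=c(Z_{t-})\,dL_t$ and
$dM^{x^2}_t=2X_{t-}\,dM^x_t+c(Z_{t-})^2\,d([L]_t-t)$. On $\{\Lambda_{t-}=i'\}$ with
$i'\ne i$, we have $dM^{\ind_i}_t=d\tilde N^{i'i}_t$. So
Proposition~\ref{prop:step}(i) gives $\sum_fS_n(g_f,f)=\Delta_n+o_p(1)$ at $\zeta_0$.
There the third term of \eqref{eq:three} vanishes, and hence
\[
\U_n(\zeta_0)=T^{-1/2}\{\Delta_n+o_p(1)\}+O_p(h^{s/2}).
\]
If $s=2k$, the last term is $h^k\{B_k+o_p(1)\}$, by Proposition~\ref{prop:step}(ii) and
Lemma~\ref{lem:lln}.

The martingales $L_t$ and $[L]_t-t$ have predictable variations $t$ and $\kappa_4t$, and
covariation $\kappa_3t$. The $\tilde N^{ii'}$ have no jumps in common with them or with
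one another. By ergodicity, the predictable covariance matrix of $\Delta_n$ converges
to $\Sigma$. The expected sum of the fourth powers of its jumps is $O(1/T)$. The
martingale central limit theorem gives $\Delta_n\cil N(0,\Sigma)$.

With \eqref{eq:lin} and $\sqrt T h^k=(nh^{2k+1})^{1/2}$, this proves parts (ii) and
(iii). Part (i) supplies the uniform integrability needed for the moment
convergence. \qed

\subsubsection{Proof of Corollary~\ref{cor:eff}}
Let $\vartheta_n=\vartheta_0+T^{-1/2}w$, and let $N^{ii'}$ count the transitions
$i\to i'$. The rates are bounded and bounded away from zero. By Girsanov's theorem for
point processes, the log-likelihood ratio of the continuous record is
\[
\sum_{i\ne i'}\int_0^T\Bigl[\log\frac{q_{ii'}(X_{t-},\vartheta_n)}{q_{ii'}(X_{t-})}\,dN^{ii'}_t
-\ind_{\{\Lambda_t=i\}}\{q_{ii'}(X_t,\vartheta_n)-q_{ii'}(X_t)\}\,dt\Bigr].
\]
By Taylor's formula and ergodicity, this equals
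$w^\top\Delta_{n,Q}-\frac12w^\top\Gamma_Qw+o_p(1)$, where $\Delta_{n,Q}$ is the last block
of $\Delta_n$. So the experiment is locally asymptotically normal with information
$\Gamma_Q$. By \eqref{eq:an},
$\sqrt T(\hat\vartheta_n-\vartheta_0)=\Gamma_Q^{-1}\Delta_{n,Q}+o_p(1)$. Le Cam's third
lemma gives $\sqrt T(\hat\vartheta_n-\vartheta_n)\cil N(0,\Gamma_Q^{-1})$ under
$\vartheta_n$, which is the assertion. \qed

\subsubsection{Proof of Theorem~\ref{thm:all}}
Let $\U_n^\xi$ and $\mathbb K_n^\xi$ be the statistics formed with the increments
corrected at $\xi$. Put
\[
\mathbb K(\gamma)=\bigl(\kappa_r\,\pi_0(c^r/c(\cdot,\gamma)^r)\bigr)_{3\le r\le R},\qquad
\eps_n(\xi)=\|(\U^\xi_n,\mathbb K_n^\xi)-(\U,\mathbb K)\|_{C^1(\Theta)} .
\]
At $\xi_0$, the corrected increment is exactly $D_jf-\E_jD_jf+h\A f(Z_j)$. So
\eqref{eq:three} holds for $\U_n^{\xi_0}$ without its middle term. The same
decomposition applies to $\mathbb K_n^{\xi_0}$ after $(x-X_j)^r$ is expanded in
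monomials, because the generator applied to this function equals $\kappa_rc(Z_j)^r$ at
$Z_j$. As in Steps 1 and 3 above, for every design,
\begin{equation}\label{eq:oracle}
\|\eps_n(\xi_0)\|_p\le C_pT^{-1/2},\qquad
\sqrt T\,\U_n^{\xi_0}(\zeta_0)=\Delta_n+o_p(1).
\end{equation}

By Lemma~\ref{lem:defect}, with $W_n=n^{-1}\sum_j\br{X_j}^C$ for a fixed large exponent,
\begin{equation}\label{eq:pert}
\|(\U_n^\xi,\mathbb K_n^\xi)-(\U_n^{\xi_0},\mathbb K_n^{\xi_0})\|_{C^1(\Theta)}
\le C\sqrt h\,W_n|\xi-\xi_0| .
\end{equation}
Put $\bar\eps_n=\eps_n(\xi_0)+|W_n-\E W_n|$. By \eqref{eq:oracle} and
Lemma~\ref{lem:lln}, $\|\bar\eps_n\|_p\le C_pT^{-1/2}$. The proof of \eqref{eq:det} is
pathwise and applies to the corrected contrasts. Also $\mathbb K$ is Lipschitz, and
$\mathbb K(\gamma_0)$ is the true $\kappa$. Since $\Theta\times\mathcal K$ is bounded, we
obtain, for all $\xi$ simultaneously,
\[
|\Phi_n(\xi)-\xi_0|\le C\eps_n(\xi)\le C\bar\eps_n+C\sqrt h\,|\xi-\xi_0|
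\]
with deterministic constants.

For large $n$ we have $C\sqrt h\le1/2$. The last two iterates are then within
$C(\bar\eps_n+1/n)$ of $\xi_0$. In particular, $\sqrt T(\check\zeta_n-\zeta_0)$ is bounded
in every $L^p$. By \eqref{eq:pert}, the score used in the last iteration differs from
$\U_n^{\xi_0}$ by $o_p(T^{-1/2})$ in $C^1(\Theta)$. So \eqref{eq:lin} holds for
$\check\zeta_n$ with this score, and \eqref{eq:oracle} completes the proof. \qed

\section{Appendix}\label{sec:app}

\subsection{Auxiliary lemma for Section~\ref{sec:erg}}

\begin{lem}\label{lem:ov}
Let $F_1,F_2:[0,t]\to\R$ be $C^1$ off a finite set, with $0<a\le F_i'\le A$. Suppose that
the absolute jumps of each $F_i$ sum to at most $at/8$, and that
$|F_1(0+)-F_2(0+)|\le at/8$. If $\tau$ is uniform on $[0,t]$, then the laws of
$F_1(\tau)$ and $F_2(\tau)$ have overlap at least $a/(2A)$.
\end{lem}

\begin{proof}
We have $F_i(t-)\ge F_i(0+)+7at/8$. So the range of $F_i$ contains the interval
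$(F_i(0+),F_i(0+)+7at/8)$, apart from the values jumped over, which have measure at
most $at/8$. The two ranges therefore share a set of measure at least $at/2$. Almost
everywhere on its range, $F_i(\tau)$ has density at least $1/(At)$.
\end{proof}

\subsection{Auxiliary lemmas for Section~\ref{sec:est}}
Assumptions~\ref{ass:L}--\ref{ass:erg} are in force. Kunita's inequality, Gronwall's
lemma and the bound on the rates give, for $Z_0=(x,i)$, $p\ge2$ and bounded $u$,
\begin{equation}\label{eq:mom}
\E\sup_{t\le u}|X_t|^p\le C\br x^p,\qquad\E|X_u-x|^2\le Cu\br x^2,\qquad
\Prob(\Lambda_u\ne i)\le Cu .
\end{equation}
By the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{eq:half}
|P_u\psi-\psi|\le C\sqrt u\,\br x^C,\qquad\psi\in C^1_\uparrow,
\end{equation}
where $C$ depends on $\psi$ only through the growth constants of $\psi$ and
$\partial_x\psi$. Under Assumption~\ref{ass:fam}, both displays hold uniformly in $\xi$.

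\begin{lem}\label{lem:taylor}
Suppose $(\mathrm S_s)$ holds and $\varphi\in C^s_\uparrow$. For bounded $u$,
\[
P_u\varphi=\sum_{0\le r<s/2}\frac{u^r}{r!}\A^r\varphi+O\bigl(u^{s/2}\br x^C\bigr).
\]
If $s=2k$, the remainder equals $u^k\A^k\varphi/k!+o(u^k)$ in $L^2(\pi_0)$ as $u\to0$.
\end{lem}

\begin{proof}
The jump part of $\A\psi$ is
$c^2\int\!\int_0^1(1-y)\,\partial_x^2\psi(x+ycz,i)\,dy\,z^2\nu(dz)$. Hence $\A$ maps
$C^{r+2}_\uparrow$ into $C^r_\uparrow$ for $r\le s$. By \eqref{eq:mom}, Dynkin's formula
holds on $C^2_\uparrow$. Put $d=\lceil s/2\rceil-1$ and $\psi=\A^d\varphi$. After $d$
applications of Dynkin's formula, the remainder is the $d$-fold time integral of
$P_u\psi-\psi$. If $s$ is odd, then $\psi\in C^1_\uparrow$ and \eqref{eq:half} applies. If
$s$ is even, then $\psi\in C^2_\uparrow$ and $P_u\psi-\psi=\int_0^uP_t\A\psi\,dt$. In that
case $P_t\A\psi\to\A\psi$ in $L^2(\pi_0)$ as $t\to0$, by dominated convergence.
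\end{proof}

The next bound is \cite[Lemma~7.1]{Cheng} without the parameter. We include a short
proof.

\begin{lem}\label{lem:lln}
If $|\varphi|\le K\br x^K$, then
$\|n^{-1}\sum_j\varphi(Z_j)-\pi_0(\varphi)\|_p\le C_{p,K}T^{-1/2}$.
\end{lem}

\begin{proof}
Up to an error $O(1/n)$, we may assume $\pi_0(\varphi)=0$. Let $d=\lceil1/h\rceil$ and
$P=P_{dh}$. By \eqref{eq:erg}, $\psi=\sum_{l\ge0}P^l\varphi$ satisfies
$|\psi|\le C\br x^K$ and $\varphi=\psi-P\psi$. Along a residue class of $j$ modulo $d$, the
sum is thus a martingale with at most $T+1$ increments, plus two boundary terms. All
these terms are bounded in $L^p$. Burkholder's inequality bounds each class by
$C\sqrt T$, and $d/n\le2/T$.
\end{proof}

\begin{lem}\label{lem:defect}
Suppose Assumption~\ref{ass:fam} holds. If $f$ is $x^r$ with $r\le R$, or one of the
$\ind_i$, then
\[
|e_h^\xi f-e_h^{\xi_0}f|\le Ch^{3/2}|\xi-\xi_0|\br x^C .
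\]
\end{lem}

\begin{proof}
Put $\delta=|\xi-\xi_0|$ and $\varphi=\A f$. By Dynkin's formula,
\[
e_h^\xi f-e_h^{\xi_0}f
=\int_0^h\bigl\{(P^\xi_u-I)(\A_\xi f-\varphi)+(P_u^\xi-P_u^{\xi_0})\varphi\bigr\}\,du .
\]
The function $\A_\xi f$ depends on the L\'evy measure only through $\kappa$. So
$\A_\xi f-\varphi$ and its $x$-derivative are at most $C\delta\br x^C$ in absolute value.
By \eqref{eq:half}, the first term in the integrand is $O(\sqrt u\,\delta\br x^C)$.

For the second term, take the coupled noises of Assumption~\ref{ass:fam}. Let $\Lambda$
be an independent Markov chain with all transition rates equal to $1$, and let $n_u$ be
its number of jumps up to time $u$. Let $X^\xi$ solve the first equation of
\eqref{eq:model} along $\Lambda$, with parameter $\xi$. By Girsanov's theorem for point
processes, $P^\xi_u\varphi=\E[\varphi(X^\xi_u,\Lambda_u)W^\xi]$, where
\[
W^\xi=\prod_{t\le u:\ \Lambda_t\ne\Lambda_{t-}}q_{\Lambda_{t-}\Lambda_t}(X^\xi_{t-},\vartheta)\;
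\exp\int_0^u\bigl\{m-1-q_{\Lambda_t}(X_t^\xi,\vartheta)\bigr\}\,dt .
\]
Put $D=\sup_{t\le u}|X^\xi_t-X^{\xi_0}_t|$ and
$Y=1+\sup_{t\le u}(|X^\xi_t|+|X^{\xi_0}_t|)$. Conditionally on $\Lambda$, Doob's
inequality and Gronwall's lemma give $\|D\|_2\le C\sqrt u\,\delta\br x^C$, and
$\|Y\|_p\le C\br x$ as in \eqref{eq:mom}. By Assumption~\ref{ass:coef},
\[
W^\xi\le C^{1+n_u},\qquad
|W^\xi-W^{\xi_0}|\le C^{1+n_u}(n_u+u)(D+\delta)Y^C ,
\]
and $|\varphi(X^\xi_u,\Lambda_u)-\varphi(X^{\xi_0}_u,\Lambda_u)|\le CDY^C$. The variable
$n_u$ is Poisson with mean $(m-1)u$, so $\E C^{n_u}=O(1)$ and
$\E[(n_u+u)C^{n_u}]=O(u)$. The conditional Cauchy--Schwarz inequality shows that the
second term is also $O(\sqrt u\,\delta\br x^C)$. Integration over $[0,h]$ finishes the
proof.
\end{proof}

\end{document}
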